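\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
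\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Mom}{Mom}
\DeclareMathOperator{\Path}{Path}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmaapp}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Local observables and their Lie integration]{$L_\infty$-algebras of local observables and their Lie integration in non-abelian differential cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an $L_\infty$-algebra of local observables to every flat differential form with values in a nilpotent $L_\infty$-algebra of finite type. We prove that it is quasi-isomorphic to the algebra of infinitesimal symmetries of any refinement of the form to non-abelian differential cohomology. This extends a theorem of Fiorenza, Rogers and Schreiber on $U(1)$-$n$-bundles, and needs no integrality hypothesis. We then integrate the statement. Smooth families of quantomorphisms modulo constant ones are the same as complete flat forms with values in the observables, and the Lie integration of the observables is the $\infty$-connected cover of the quantomorphism $\infty$-group. The homotopy moment maps of a Lie group action are exactly the actions of the $\infty$-connected cover of the group by quantomorphisms that lift it.
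\end{abstract}

\subjclass[2020]{53D50; 53C08; 17B55; 22E65}
\keywords{Prequantization, non-abelian differential cohomology, Lie integration}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The prequantization of a symplectic manifold \cite{Kostant,Souriau} has an infinitesimal and a global side. The Poisson algebra is the Lie algebra of vector fields on the prequantum circle bundle that preserve the connection. These vector fields, when complete, integrate to the group of quantomorphisms.

For a closed form $\omega$ of degree $n+1$, the Poisson algebra is replaced by Rogers' $L_\infty$-algebra $L_\infty(X,\omega)$ \cite{Rogers}, and the circle bundle by a $U(1)$-$n$-bundle with connection. Fiorenza, Rogers and Schreiber established the infinitesimal side in this setting \cite[Thm.~4.2.2]{FRS}. If $\omega$ is integral and $\bar A$ is a \v{C}ech--Deligne cocycle with curvature $\omega$, they construct an $L_\infty$-quasi-isomorphism from $L_\infty(X,\omega)$ to a dg Lie algebra $\mathrm{dgLie}_{\mathrm{Qu}}(X,\bar A)$. The definition of this dg Lie algebra is motivated by the quantomorphism $n$-group of \cite{FRS2}, but that group does not enter the theorem.

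A closed form is also only the simplest kind of curvature. A cocycle in twisted K-theory or in Cohomotopy has as its curvature a system of forms obeying non-linear equations, such as $dG_4=0$, $dG_7=\frac12G_4\wedge G_4$. Such a system is a flat form with values in an $L_\infty$-algebra \cite{FSS}. In this paper we treat both the infinitesimal and the global side for all such systems.

\medskip
\noindent{\bf Summary of results.}
Let $X$ be any manifold and $F$ a flat form on $X$ with values in a nilpotent $L_\infty$-algebra $\fa$ of finite type. We construct an $L_\infty$-algebra $L=L_\infty(X,F)$ of local observables (Definition \ref{def:L}), which is that of Rogers when $F$ is a single closed form. Let $\nabla$ be any prequantization of $F$, with coefficients in any space, and let $Q$ be its quantomorphism $\infty$-group.

Our first result is an $L_\infty$-quasi-isomorphism from $L$ to the algebra of infinitesimal quantomorphisms of $\nabla$ (Theorem \ref{thm:inf}). The equivalence of \cite{FRS} is the special case of coefficients in $K(\Z,n+1)$ (Corollary \ref{cor:FRS}). We also verify that $L$ is the Lie differentiation of $Q$ (Proposition \ref{prop:diff}).

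The main results concern the group itself. For every Cartesian space $U$ we construct a natural equivalence
\[
Q(U)\hq Q(\ast)\;\simeq\;\{\text{complete flat $L$-valued forms on }U\}
\]
(Theorem \ref{thm:MC}). Completeness is automatic when $X$ is compact. We deduce that
\[
\exp(L)\;\simeq\;B\widetilde Q ,
\]
where $\exp(L)$ is the Sullivan--Getzler--Henriques integration of $L$ and $\widetilde Q$ is the $\infty$-connected cover of $Q$ (Theorem \ref{thm:III}). To our knowledge both statements are new already for $U(1)$-$n$-bundles with $n\geq2$.

Finally, let a Lie group $G$ act on $X$ preserving $F$. We show that its homotopy moment maps are equivalent to the homomorphisms $\widetilde G\to Q$ lifting the action (Theorem \ref{thm:II}), and we determine which of them descend to $G$ (Corollary \ref{cor:descent}).

\begin{remark}
We treat $Q$ as a group object in smooth stacks, as \cite{FRS2} does. We neither assume nor prove that it is presented by a simplicial Fr\'echet manifold. Also, the quasi-isomorphism of Theorem \ref{thm:inf} is built recursively, whereas \cite{FRS} gives closed formulas in the abelian case.
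\end{remark}

\medskip
\noindent{\bf Motivation and perspective.}
Flat $L_\infty$-algebra valued forms are the flux densities of higher gauge theories, and their prequantizations are the flux-quantized fields of \cite{SS}. Our results thus describe the group of symmetries of such a field, and its Lie algebra, in terms of the flux alone.

Most work related to \cite{FRS} is infinitesimal. Symmetries of bundle gerbes were studied by Collier \cite{Collier}, Krepski--Vaughan \cite{KV} and Sevestre--Wurzbacher \cite{SW}; in particular \cite{KV} uses homotopy moment maps to lift Lie algebra actions. Miti and Zambon \cite{MZ} embed the observables in higher Courant algebras. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} differentiate higher symmetry groups by derived deformation theory, and their method covers connection data when the coefficients form an $E_\infty$-group. We therefore claim no novelty for Proposition \ref{prop:diff} in the abelian case. Infinitesimal automorphisms of non-abelian simplicial principal bundles are computed in \cite{Borsten}, where their analytic integration is listed as an open direction.

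Several of our tools are borrowed. The description of the observables as a homotopy fiber is due to \cite{FRS} in the abelian case. The exponentiated contraction of Section \ref{sec:KKS} is a Cartan homotopy in the sense of \cite{FM2}, and for closed forms it underlies the treatment of homotopy moment maps in \cite{FLZ,RW}. The path algebra in the appendix comes from \cite{FM,CG}. The quotient $Q(U)\hq Q(\ast)$ is the de Rham coefficient object of \cite{dcct}, so Theorem \ref{thm:MC} is a higher form of Milnor's regularity \cite{Milnor}. The proof of Theorem \ref{thm:II} is modeled on van Est's argument.

\subsection*{Notation and conventions}

\subsubsection{$L_\infty$-algebras}
We work over $\R$, and differentials have degree $+1$. In a nilpotent $L_\infty$-algebra $\fn$, an element $x$ of degree one has curvature $\cR(x)=\sum_{k\geq1}l_k(x,\dots,x)/k!$. We write $\MC(\fn)$ for the zero set of $\cR$, and $\MC_\bullet(\fn)=\MC(\Omega_\bullet\otimes\fn)$, where $\Omega_k$ denotes polynomial forms on the $k$-simplex. We use three facts.
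\begin{itemize}
\item[(L1)] A strict surjection of nilpotent $L_\infty$-algebras induces a Kan fibration on $\MC_\bullet$ \cite[Prop.~4.7]{Getzler}.
\item[(L2)] For $k\geq1$ one has $\pi_k(\MC_\bullet(\fn),0)\cong H^{1-k}(\fn)$, naturally in $\fn$ \cite[Thm.~1.1]{Berglund}.
\item[(L3)] A filtered $L_\infty$-morphism between $L_\infty$-algebras with finite multiplicative filtrations $\fn=\fn_1\supset\fn_2\supset\cdots$ induces an equivalence on $\MC_\bullet$ if it is a quasi-isomorphism on each graded piece \cite[Thm.~1.1]{DR}.
\end{itemize}
A \emph{test algebra} is a finite-dimensional nilpotent non-unital $\Z$-graded commutative dg algebra $\fm$. The functor $\fm\mapsto\MC(\fm\otimes\fg)$ is represented by the Chevalley--Eilenberg coalgebra of $\fg$. Hence $L_\infty$-morphisms are the same as natural transformations of these functors.

The truncation $\tau_{\leq0}\fg$ consists of the negative degrees and the cycles of degree zero. It is an $L_\infty$-subalgebra, and $L_\infty$-morphisms restrict to truncations.

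\subsubsection{Coefficients}
Fix a Sullivan algebra $W=(\Lambda V,d)$, with $V$ concentrated in positive degrees and finite-dimensional in each degree. Let $\fa$ be the dual $L_\infty$-algebra. This is what we mean by a nilpotent $L_\infty$-algebra of finite type.

For a bounded commutative dg algebra (cdga) $B$, put $\Flat(B)=\Hom(W,B)=\MC(B\otimes\fa)$. Given $F\in\Flat(B)$, we write $(B\otimes\fa)^F$ for the $L_\infty$-algebra twisted by $F$. Its Maurer--Cartan elements with coefficients in $\fm$ are the $x$ for which $F+x$ is flat. Its degree $j$ part consists of the derivations $W\to B$ along $F$ of degree $j-1$, and its differential $d_F$ is the commutator with $d$. Since $W$ is a Sullivan algebra, $(J\otimes\fa)^F$ is acyclic for every acyclic dg ideal $J$, and quasi-isomorphisms $B\to B'$ induce quasi-isomorphisms of twisted algebras.

For $B$ in non-negative degrees, $\cM(B)=\Hom(W,\Omega_\bullet\otimes B)$ is the derived mapping space from $W$ to $B$ \cite{BG}. So $\cM$ takes surjections to Kan fibrations and quasi-isomorphisms to equivalences. It also preserves homotopy limits, which for cdgas are computed on the underlying complexes.

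\subsubsection{Stacks}
A stack is a sheaf of spaces on manifolds, or equivalently on Cartesian spaces. Homotopy quotients are written $\hq$, homotopy pullbacks $\times^h$, and realizations $|\cdot|$. Deloopings $BH$ of smooth $\infty$-groups are formed objectwise on Cartesian spaces.

Let $\Aff^k=\{x\in\R^{k+1}:\sum x_i=1\}$. The \emph{shape} of a presheaf $Y$ is $\Pi Y=|Y(\Aff^\bullet)|$. For a manifold it is the underlying homotopy type. A stack which is invariant under $S\times\R\to S$ is the constant stack $S\mapsto\Map(\Pi S,Z)$ on its value $Z$ at the point; see \cite{BNV}. We also need the following elementary fact.
\begin{itemize}
\item[(H)] A natural map $Y(U)\to Y'(\R\times U)$ induces a homotopy between the two maps $\Pi Y\to\Pi Y'$ obtained by restricting it to $0$ and to $1$.
\end{itemize}
Indeed, pulling back along the graphs of the maps $\Aff^k\to\Aff^1\cong\R$ induced by the maps $[k]\to[1]$ gives a simplicial homotopy. By (H), $|Y(P\times\Aff^\bullet)|\simeq\Pi Y$ for Cartesian $P$. So there is a canonical map from $Y$ to the constant presheaf $\Pi Y$.

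The \emph{$\infty$-connected cover} of a smooth $\infty$-group $H$ is $\widetilde H=\hofib(H\to\Pi H)$. The map $H(P)\to\Pi H$ is onto on $\pi_0$, so that
\begin{equation}\label{eq:cover}
B\widetilde H\simeq\hofib(BH\to B\Pi H)\simeq\Pi H\hq H .
\end{equation}

\section{Non-abelian prequantum geometry over smooth manifolds}

We first introduce Hamiltonian vector fields for a flat form, and then its prequantizations.

\subsection{Flat forms and their Hamiltonian vector fields}

From now on $X$ is a manifold and $F\in\Flat(\Omega(X))$. We put
\[
\fh=(\Omega(X)\otimes\fa)^F,\qquad \X_F=\{v\in\X(X):\Lie_vF=0\}.
\]

\begin{definition}
A \emph{Hamiltonian pair} is an element $(v,H)\in\X(X)\oplus\fh^{-1}$ with $\iota_vF+d_FH=0$.
\end{definition}

Cartan's formula gives $d_F\iota_vF=\Lie_vF$. Hence the vector field of a Hamiltonian pair lies in $\X_F$.

\begin{example}\label{ex:forms}
If $W$ has a single closed generator of degree $n+1$, then $F$ is a closed $(n+1)$-form $\omega$ and $\fh^j=\Omega^{n+j}(X)$. We call this the \emph{abelian case}.

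If $W$ is the minimal model of $S^4$, then $F=(G_4,G_7)$ with $dG_4=0$ and $dG_7=\frac12G_4\wedge G_4$. A Hamiltonian pair consists of $v$, a $2$-form $H_2$ and a $5$-form $H_5$ with
\[
\iota_vG_4+dH_2=0,\qquad \iota_vG_7+dH_5-G_4\wedge H_2=0 .
\]
\end{example}

\subsection{Prequantization of flat forms}

Fix a space $\cA$ and a map $\cA\to\cM(\R)$; no condition is imposed on either. For a manifold $Y$ write $\cA(Y)=\Map(\Pi Y,\cA)$. The presheaf $Y\mapsto\cM(\Omega(Y))$ is a homotopy invariant stack, so the given map extends to a map of stacks $\cA(Y)\to\cM(\Omega(Y))$, the \emph{character map}.

For a manifold $S$, let $\Omega_S(X)=C^\infty(S;\Omega(X))$ be the cdga of forms along the fibers of $S\times X\to S$. It satisfies descent in $S$ and in $X$, and it is homotopy invariant in $X$.

\begin{definition}
The \emph{stack of prequantizations} of $F$ is
\[
\bK(S)=\hofib_F\bigl(\cA(S\times X)\to\cM(\Omega(S\times X))\to\cM(\Omega_S(X))\bigr).
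\]
A \emph{prequantization} of $F$ is a point $\nabla\in\bK(\ast)$.
\end{definition}

\begin{example}\label{ex:coeff}
(a) In the abelian case take $\cA=K(\Z,n+1)$. The fiberwise Deligne complex $\Z\to\Omega^0_S\to\cdots\to\Omega^n_S$ is the homotopy pullback of $\Z\to\Omega_S^\bullet\leftarrow\Omega_S^{\geq n+1}$. So $\bK(S)$ is the space of smooth $S$-families of $U(1)$-$n$-bundles with connection and curvature $\omega$. It is an $n$-type.

(b) If $\cA$ is a nilpotent space of finite type and $W$ its real minimal model, a prequantization is a cocycle in differential $\cA$-cohomology \cite{FSS} with curvature $F$. This includes differential K-theory, its twisted form, and differential Cohomotopy.

(c) If $\cA=\cM(\R)$, the character map is an equivalence. So every flat form has a prequantization with these coefficients.
\end{example}

\section{The \texorpdfstring{$L_\infty$}{L-infinity}-algebra of local observables and its KKS cocycle}

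We construct the Kirillov--Kostant--Souriau (KKS) cocycle of $F$, and obtain the observables as a small model of its homotopy fiber.

\subsection{The Kirillov--Kostant--Souriau cocycle}\label{sec:KKS}

Let $B$ be a cdga on which $\X(X)$ acts by derivations $\iota_v$ and $\Lie_v$ obeying the Cartan relations. For $\xi=\sum b_i\otimes v_i$ of degree one in $\fm\otimes\X(X)$, put $\iota_\xi=\sum b_i\iota_{v_i}$ and $\Lie_\xi=\sum b_i\Lie_{v_i}$. Then $\iota_\xi$ is a nilpotent derivation of degree zero of $(\R\oplus\fm)\otimes B$, so $e^{-\iota_\xi}$ is an algebra automorphism.

\begin{lemma}\label{lem:Cartan}
If $d\xi+\frac12[\xi,\xi]=0$, then $d\circ e^{-\iota_\xi}=e^{-\iota_\xi}\circ(d+\Lie_\xi)$.
\end{lemma}

\begin{proof}
The Cartan relations give $[\iota_\xi,d]=\Lie_\xi-\iota_{d\xi}$ and $[\iota_\xi,\Lie_\xi]=-\iota_{[\xi,\xi]}$, and contractions commute. Hence
\[
e^{\iota_\xi}\,d\,e^{-\iota_\xi}=d+\Lie_\xi-\iota_{d\xi}-\tfrac12\iota_{[\xi,\xi]}.\qedhere
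\]
\end{proof}

\begin{proposition}
The formula $\kappa(\xi)=e^{-\iota_\xi}F-F$ defines an $L_\infty$-morphism $\kappa\colon\X_F\to\fh$.
\end{proposition}

\begin{proof}
Let $\xi\in\MC(\fm\otimes\X_F)$. As $\Lie_\xi F=0$, the form $F$ is flat for the differential $d+\Lie_\xi$. By Lemma \ref{lem:Cartan}, $e^{-\iota_\xi}F$ is flat for $d$. So $\kappa(\xi)\in\MC(\fm\otimes\fh)$, naturally in $\fm$.
\end{proof}

The Taylor coefficients of $\kappa$ are $\kappa_k(v_1,\dots,v_k)=\pm\iota_{v_k}\cdots\iota_{v_1}F$, with $\kappa_1(v)=-\iota_vF$.

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity}-algebra of local observables}

Lemma \ref{lem:path} provides an acyclic $L_\infty$-algebra $\Path(\fh)$ on $\fh\oplus\fh[-1]$ whose projection to $\fh$ is strict. By Lemma \ref{lem:pullback}, its pullback along $\kappa$ is an $L_\infty$-algebra
\[
\bar L=\X_F\times_{\fh}\Path(\fh)
\]
on $\X_F\oplus\fh[-1]$, with differential $(v,\eta)\mapsto(0,-\iota_vF-d_F\eta)$.

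\begin{definition}\label{def:L}
The \emph{$L_\infty$-algebra of local observables} of $F$ is $L=L_\infty(X,F)=\tau_{\leq0}\bar L$. Thus $L^0$ is the space of Hamiltonian pairs, and $L^{-j}=\fh^{-j-1}$ for $j\geq1$.
\end{definition}

The brackets of $L$ are finite expressions in the bracket of vector fields, the contractions of $F$ and the brackets of $\fh$.

\begin{example}\label{ex:Rogers}
If $\fa$ is a dg Lie algebra, Lemma \ref{lem:path} shows that the brackets have the generating function
\[
\cR(\xi,\eta)=\Bigl(d\xi+\tfrac12[\xi,\xi],\ \ \frac{\ad_\eta}{1-e^{-\ad_\eta}}\bigl(e^{-\iota_\xi}F-F\bigr)-d_F\eta\Bigr).
\]
This applies to the model of $S^4$.

In the abelian case $\ad_\eta=0$. The brackets of arity $k\geq2$ then vanish unless all arguments have degree zero, where they are $\pm\iota_{v_k}\cdots\iota_{v_1}\omega$, together with $[v_1,v_2]$ for $k=2$. Rescaling $L^{-j}$ by $(-1)^j$ makes the differential equal to $d$. The sign for $k=2$ is forced by closure of the Hamiltonian pairs, and each further sign is forced by the preceding one through the generalized Jacobi identity. So $L$ is the algebra $L_\infty(X,\omega)$ of \cite[Prop.~3.1.2]{FRS}.
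\end{example}

Let $P$ be a manifold and $U$ a Cartesian space. Write $\Omega^+_P(U)$ for the nilpotent ideal of forms of positive degree in $\Omega_P(U)$. For a Fr\'echet space $E$, we let $\Omega^+_P(U)\otimes E$ denote such forms with values in $E$. All the structure maps above are multilinear differential operators on $X$, so the formulas for test algebras remain valid with these coefficients.

\begin{lemma}\label{lem:fiber}
Let $I$ be $\Omega_P^+(U)$ or a test algebra concentrated in positive degrees. Then $\MC_\bullet(I\otimes\X_F)$ is the discrete set $\MC(I\otimes\X_F)$, and naturally in $I$
\[
\MC_\bullet(I\otimes L)\simeq\hofib_0\bigl(\kappa\colon\MC(I\otimes\X_F)\to\MC_\bullet(I\otimes\fh)\bigr).
\]
\end{lemma}

\begin{proof}
An element of degree one in $\Omega_k\otimes I\otimes\X_F$ lies in $\Omega^0_k\otimes I^1\otimes\X_F$. The component of its curvature in $\Omega_k^1\otimes I^1\otimes\X_F$ vanishes exactly when it is constant on the simplex. This proves the first claim.

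An element of degree one in $\Omega_k\otimes I\otimes\bar L$ has components only in $\bar L^{\leq0}$. If it is flat, the component of its curvature in $\Omega^0_k\otimes I^1\otimes\bar L^1$ shows that its $\bar L^0$-part is a cycle. Hence $\MC_\bullet(I\otimes L)=\MC_\bullet(I\otimes\bar L)$.

By Lemma \ref{lem:pullback}, this simplicial set is the pullback along $\kappa$ of
\[
\MC_\bullet(I\otimes\Path(\fh))\to\MC_\bullet(I\otimes\fh).
\]
This map is a Kan fibration by (L1). Filter $I$ by degree. The graded pieces of $I\otimes\Path(\fh)$ are cones of identity maps, so the source is contractible by (L3).
\end{proof}

\section{The \texorpdfstring{$L_\infty$}{L-infinity}-algebra of infinitesimal quantomorphisms}

Fix a prequantization $\nabla$ of $F$. We define its group of symmetries, write down its infinitesimal symmetries in terms of an open cover, and compare these with $L$.

\subsection{Quantomorphism \texorpdfstring{$\infty$}{infinity}-groups}

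Let $D(S)$ be the group of smooth $S$-families of diffeomorphisms of $X$ that preserve $F$. It acts on $S\times X$ over $S$. The character map is natural and $F\in\Flat(\Omega_S(X))$ is fixed, so $D(S)$ acts on $\bK(S)$ by pullback. We also write $\nabla$ for the constant family in $\bK(S)$.

\begin{definition}
The \emph{quantomorphism $\infty$-group} $Q$ of $\nabla$ is its homotopy stabilizer. That is, $BQ(S)$ is the connected component of $\nabla$ in $\bK(S)\hq D(S)$.
\end{definition}

A point of $Q(S)$ is a family $\phi\in D(S)$ together with an equivalence $\phi^*\nabla\simeq\nabla$ of $S$-families. In Example \ref{ex:coeff}(a) this is the quantomorphism $n$-group, with the smooth structure in which all local data depend smoothly on the parameter \cite[Sec.~4.1]{FRS}.

\subsection{Infinitesimal quantomorphisms as a model for the observables}

Let $\cU$ be an ordered open cover of $X$ whose non-empty finite intersections $U_\sigma$ are contractible and whose nerve is finite-dimensional. Every open cover has such a refinement, given by the open stars of a fine triangulation.

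Let $\Omega_\cU$ be the Thom--Whitney algebra of $\cU$. Its elements are the families $\alpha_\sigma\in\Omega_{\dim\sigma}\otimes\Omega(U_\sigma)$ that are compatible with faces. Let $C_\cU\subset\Omega_\cU$ be the subalgebra of families with $\alpha_\sigma\in\Omega_{\dim\sigma}$. Integration over simplices is a quasi-isomorphism from $\Omega_\cU$ to the \v{C}ech--de Rham complex $\Tot(\cU,\Omega)$, and Whitney forms give a section $\mathsf w$ of it which is a chain map \cite{Dupont}. In particular the maps $C_\cU\to\Omega_\cU\leftarrow\Omega(X)$ are quasi-isomorphisms. The operators $\iota_v$ and $\Lie_v$ act on $\Omega_\cU$ and vanish on $C_\cU$.

By descent, the character map is modeled by $\cA(X)\to\cM(C_\cU)\to\cM(\Omega_\cU)$. So $\nabla$ gives an element $c\in\Flat(C_\cU)$ and a path
\[
\gamma\in\Flat(\Omega_\cU[t,dt]),\qquad\gamma|_{t=0}=c,\qquad\gamma|_{t=1}=F .
\]
We call $\gamma$ a \emph{presentation} of $\nabla$. Let $J\subset\Omega_\cU[t,dt]$ be the ideal of elements vanishing at both endpoints, and put $\fl=(J\otimes\fa)^\gamma$. For $v\in\X_F$ we have $\Lie_v\gamma\in\fl$.

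\begin{definition}
Twist the semidirect product $\X_F\ltimes(\Omega_\cU[t,dt]\otimes\fa)$, in which vector fields act by Lie derivative, by $\gamma$. Let $\bar\fq$ be its subalgebra $\X_F\oplus\fl$. The \emph{$L_\infty$-algebra of infinitesimal quantomorphisms} is $\fq=\tau_{\leq0}\bar\fq$.
\end{definition}

The elements of $\fq^0$ are the pairs $(v,\theta)$ with $\Lie_v\gamma=d_\gamma\theta$. If $\fa$ is a dg Lie algebra, then so is $\fq$.

\begin{theorem}\label{thm:inf}
For every flat form $F$, every prequantization $\nabla$ and every presentation $\gamma$, there is an $L_\infty$-quasi-isomorphism $L_\infty(X,F)\to\fq$ that commutes with the projections to $\X_F$.
\end{theorem}

\begin{proof}
Let $J_0\subset\Omega_\cU[t,dt]$ be the ideal of elements vanishing at $t=0$. Put $\fp=(J_0\otimes\fa)^\gamma$ and $\fh_\cU=(\Omega_\cU\otimes\fa)^F$. Since $J_0$ is acyclic, so is $\fp$. Evaluation at $t=1$ is a strict surjection $\fp\to\fh_\cU$, and restriction is a strict quasi-isomorphism $\fh\to\fh_\cU$.

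An element of $\MC(\fm\otimes\bar\fq)$ is a pair $(\xi,y-\gamma)$ with $\xi\in\MC(\fm\otimes\X_F)$, where $y$ is a morphism of cdgas
\[
y\colon W\to\bigl((\R\oplus\fm)\otimes\Omega_\cU[t,dt],\ d+\Lie_\xi\bigr)
\]
that reduces to $\gamma$ modulo $\fm$ and has endpoints $c$ and $F$. Note that $e^{-\iota_\xi}c=c$. By Lemma \ref{lem:Cartan}, $y\mapsto e^{-\iota_\xi}y$ is a bijection from such $y$ to the forms which are flat for $d$, reduce to $\gamma$, and have endpoints $c$ and $F+\kappa(\xi)$. After subtracting $\gamma$, the latter are the elements of $\MC(\fm\otimes\fp)$ lying over $\kappa(\xi)$. The bijection is natural in $\fm$, so it is an $L_\infty$-isomorphism
\[
\bar\fq\cong\X_F\times_{\fh_\cU}\fp
\]
over $\X_F$.

By Lemma \ref{lem:lift}, the composite $\Path(\fh)\to\fh\to\fh_\cU$ lifts to an $L_\infty$-morphism $\Path(\fh)\to\fp$. This induces a morphism
\[
\bar L=\X_F\times_\fh\Path(\fh)\longrightarrow\X_F\times_{\fh_\cU}\fp\cong\bar\fq
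\]
over $\X_F$. The linear part of the lift is a map of acyclic complexes covering a quasi-isomorphism. It is therefore a quasi-isomorphism between the kernels of $\Path(\fh)\to\fh$ and $\fp\to\fh_\cU$. These are also the kernels of the two projections to $\X_F$. By the five lemma $\bar L\to\bar\fq$ is a quasi-isomorphism, and so is its truncation.
\end{proof}

\begin{corollary}[{\cite[Thm.~4.2.2]{FRS}}]\label{cor:FRS}
If $\bar A$ is a \v{C}ech--Deligne $n$-cocycle with curvature $\omega$, then $L_\infty(X,\omega)$ is quasi-isomorphic to $\mathrm{dgLie}_{\mathrm{Qu}}(X,\bar A)$.
\end{corollary}

\begin{proof}
The dg Lie algebra in question is the truncation of $\X_\omega\ltimes\Tot(\cU,\Omega)[n-1]$ with differential $(v,\theta)\mapsto d_{\Tot}\theta-\Lie_v\bar A$. Refining the cover and passing to ordered cochains induce quasi-isomorphisms, so we may take $\cU$ as above.

Choosing logarithms turns $\bar A$ into a cochain $a$ with $d_{\Tot}a=\omega-z$, where $z$ is an integral \v{C}ech cocycle. Then $\gamma=(1-t)\mathsf w(z)+t\omega+dt\,\mathsf w(a)$ is a presentation. Integration over $t$ and over the simplices, with the signs that make it a chain map, is an $\X_\omega$-equivariant quasi-isomorphism $\fl\to\Tot(\cU,\Omega)[n-1]$. It takes $\Lie_v\gamma$ to $\Lie_va=\Lie_v\bar A$. So it gives a strict quasi-isomorphism $\fq\to\mathrm{dgLie}_{\mathrm{Qu}}(X,\bar A)$. Now apply Theorem \ref{thm:inf} and Example \ref{ex:Rogers}.
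\end{proof}

\subsection{Lie differentiation}

Let $R=\R\oplus\fm$ be a local Artin algebra in degree zero. The $R$-families of $F$-preserving diffeomorphisms that reduce to the identity form the nilpotent group $D_R=\exp(\fm\otimes\X_F)$. It acts on $R\otimes\Omega_\cU$ by exponentiated Lie derivatives and fixes $C_\cU$. Hence it acts on
\[
\bK(R)=\hofib_F\bigl(\cA(X)\to\cM(C_\cU)\to\cM(R\otimes\Omega_\cU)\bigr)
\]
and on $\Def(R)=\hofib_\nabla(\bK(R)\to\bK(\R))$. The formal completion $\widehat Q(R)$ of $Q$ at the identity is the homotopy stabilizer in $D_R$ of the trivial deformation.

\begin{proposition}\label{prop:diff}
There is an equivalence $B\widehat Q(R)\simeq\MC_\bullet(\fm\otimes L)$, natural in $R$.
\end{proposition}

\begin{proof}
Model the path space of $\cM(B)$ by $\cM(B[t,dt])$. Then $\Def(R)$ is the space of flat paths $y$ from $c$ to $F$ that reduce to $\gamma$ modulo $\fm$.

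The simplicial group $\Gamma_\bullet=\exp(\Omega_\bullet^0\otimes\fm\otimes\X_F)$ is contractible, because the simplicial vector space $\Omega^0_\bullet$ is. It contains $D_R$ as the constants. An element $\phi\in\Gamma_k$ fixes $c$ and $F$, and satisfies $\phi^{-1}\circ d\circ\phi=d+\Lie_\xi$ with $\xi=\phi^{-1}d\phi$. By the polynomial Poincar\'e lemma and induction on the powers of $\fm$, every $\xi\in\MC_k(\fm\otimes\X_F)$ has this form, with $\phi$ unique up to left multiplication by $D_R$. Therefore $(\phi,y)\mapsto(\phi^{-1}d\phi,\phi^{-1}y-\gamma)$ is an isomorphism
\[
(\Gamma_\bullet\times\Def(R))/D_R\cong\MC_\bullet(\fm\otimes\bar\fq).
\]

The left side is $\Def(R)\hq D_R$, whose base component is $B\widehat Q(R)$. The simplicial set $\MC_\bullet(\fm\otimes\fq)$ has a single vertex, and by (L2) it is equivalent to the base component of the right side. Finally apply Theorem \ref{thm:inf} and (L3), filtering by the powers of $\fm$.
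\end{proof}

\section{Lie integration of the observables}

We now relate $L$ to $Q$ itself, rather than to its formal completion.

\subsection{The Maurer--Cartan form of the quantomorphism \texorpdfstring{$\infty$}{infinity}-group}

Let $P$ be a manifold, $U$ a Cartesian space and $S=P\times U$. An element $\xi\in\MC(\Omega^+_P(U)\otimes\X_F)$ is a $P$-family of flat connections on $U\times X\to U$, with horizontal vectors $w+\xi(w)$. Call $\xi$ \emph{complete} if, for every $p\in P$, all smooth paths in $U$ have horizontal lifts through all points. This always holds when $X$ is compact.

Let $\Xi$ be the set of complete $\xi$. The space of \emph{complete flat $L$-valued forms} is the union of components
\[
\mathbf{MC}(P,U)\subset\MC_\bullet(\Omega_P^+(U)\otimes L)
\]
lying over $\Xi$.

\begin{theorem}\label{thm:MC}
There is an equivalence
\[
Q(P\times U)\hq Q(P)\simeq\mathbf{MC}(P,U),
\]
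natural in $P$ and $U$. It covers the bijection $D(P\times U)/D(P)\cong\Xi$ given by the logarithmic derivative along $U$.
\end{theorem}

The following observation removes the coefficient space $\cA$ from the computation.

\begin{lemma}\label{lem:cancel}
Let $M\to M_0$ be a Kan fibration with fiber $N$ over a vertex $F$. Let $A\to M$ and $\Xi\to N$ be maps, and put $K=\hofib_F(A\to M_0)$. There is a natural map $\nu\colon K\to N$, and for every point $\nabla\in K$
\[
\hofib_\nabla(\Xi\times^h_MA\to K)\simeq\hofib_{\nu(\nabla)}(\Xi\to N).
\]
\end{lemma}

\begin{proof}
We have $K\simeq N\times^h_MA$, and $\nu$ is the projection. By pasting, $\Xi\times^h_MA\simeq\Xi\times^h_NK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MC}]
The left side is the homotopy fiber of $BQ(P)\to BQ(S)$. Since $S\to P$ has a section, no other component of $\bK(P)\hq D(P)$ maps to $BQ(S)$. Hence
\begin{equation}\label{eq:start}
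Q(S)\hq Q(P)\simeq\hofib_\nabla\bigl(\bK(P)\hq D(P)\to\bK(S)\hq D(S)\bigr).
\end{equation}
We will rewrite the source of this map as a quotient by $D(S)$.

\emph{Step 1: the action on connections.} The group $D(S)$ acts on connections by pullback. The pullback of the trivial connection by $\phi$ is flat and complete, with parallel transport $\phi_{p,u'}^{-1}\phi_{p,u}$. This transport preserves $F$, so the connection lies in $\Xi$.

Conversely, let $\xi\in\Xi$. Parallel transport to the origin of $U$ is independent of the path, is smooth in all variables, and preserves $F$ because $\xi$ takes values in $\X_F$. It is therefore an element of $D(S)$, and it pulls back the trivial connection to $\xi$. So $D(S)$ acts transitively on $\Xi$, and the stabilizer of $0$ is $D(P)$.

For $\xi\in\Xi$ put $F_\xi=e^{-\iota_\xi}F\in\Flat(\Omega_P(U\times X))$. In local coordinates $e^{-\iota_\xi}$ replaces $dx^i$ by $dx^i-\xi^i$. So $F_\xi$ is the unique form that restricts to $F$ on the fibers of $S\times X\to S$ and is annihilated by the horizontal vectors of $\xi$. It follows that $\phi^*F_\xi=F_{\phi^*\xi}$ for all $\phi\in D(S)$.

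\emph{Step 2: prequantizations with a flat connection.} Put
\[
M=\cM(\Omega_P(U\times X)),\qquad M_0=\cM(\Omega_S(X)),\qquad A=\cA(S\times X),
\]
and let $\bK^\flat=\Xi\times^h_MA$, where $\Xi\to M$ is $\xi\mapsto F_\xi$. By Step 1, $D(S)$ acts on $\bK^\flat$. The projection $\bK^\flat\to\Xi$ is equivariant, and so is the map $\bK^\flat\to\bK(S)$ induced by $M\to M_0$.

The fiber of $\bK^\flat$ over $0\in\Xi$ is $\hofib_F(A\to M)$. Pullback along $S\times X\to P\times X$ gives a $D(P)$-equivariant map from $\bK(P)$ to this fiber. It is an equivalence, by homotopy invariance of $\cA(-)$ and the Poincar\'e lemma with parameters. As $\Xi$ is a single orbit, the map in \eqref{eq:start} factors as
\[
\bK(P)\hq D(P)\xrightarrow{\ \simeq\ }\bK^\flat\hq D(S)\longrightarrow\bK(S)\hq D(S).
\]
Hence $Q(S)\hq Q(P)\simeq\hofib_\nabla(\bK^\flat\to\bK(S))$.

\emph{Step 3: the fiber.} The map $\Omega_P(U\times X)\to\Omega_S(X)$ is surjective with kernel $\Omega_P^+(U)\otimes\Omega(X)$. So $M\to M_0$ is a Kan fibration, and $x\mapsto F+x$ identifies its fiber $N$ over $F$ with $\MC_\bullet(\Omega^+_P(U)\otimes\fh)$. Under this identification the map $\Xi\to N$ is $\kappa$.

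Apply Lemma \ref{lem:cancel}. The point $\nabla\in\bK(S)$ is pulled back from the case $P=U=\ast$, in which $N$ is a point. So $\nu(\nabla)$ is identified with $0\in N$, naturally in $P$ and $U$. We obtain
\[
Q(S)\hq Q(P)\simeq\hofib_0(\kappa\colon\Xi\to N),
\]
and this is $\mathbf{MC}(P,U)$ by Lemma \ref{lem:fiber}. All maps in the argument are natural in $P$ and $U$, and lie over $\Xi$.
\end{proof}

\subsection{The integration of the observables}

The integration of an $L_\infty$-algebra is built from flat forms on simplices \cite{Sullivan,Getzler,Henriques}. We use its version in smooth families \cite{FSSt}, with the extended simplices $\Aff^k$.

\begin{definition}
For a Cartesian space $P$, let $\exp(L)(P)$ be the homotopy type of the simplicial set whose $k$-simplices are the complete Maurer--Cartan elements of $\Omega_P(\Aff^k)\otimes L$.
\end{definition}

Since $L$ lies in non-positive degrees, these $k$-simplices are the vertices of $\mathbf{MC}(P,\Aff^k)$. The definition involves only $L$ and its map to vector fields. For compact $X$ it involves only the Fr\'echet $L_\infty$-algebra $L$.

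\begin{theorem}\label{thm:III}
There is an equivalence $\exp(L)\simeq B\widetilde Q$ of presheaves on Cartesian spaces. Hence there is a fiber sequence of smooth $\infty$-groups
\[
\Omega\exp(L_\infty(X,F))\longrightarrow Q\longrightarrow\Pi Q
\]
whose last term is a constant stack. In particular $\widetilde Q$ depends only on $F$, and not on $\cA$ or $\nabla$.
\end{theorem}

\begin{proof}
Fix $P$, and let $Y_m(U)$ be the set of $m$-simplices of $\mathbf{MC}(P,U)$. Then $\exp(L)(P)=\Pi Y_0$. We claim that the degeneracy $s\colon Y_0\to Y_m$ induces an equivalence on shapes.

Evaluation at the zeroth vertex gives $e\colon Y_m\to Y_0$ with $es=\mathrm{id}$. Take that vertex as the origin of affine coordinates $y$ on the simplex. The substitution $y\mapsto\tau y$ defines a cdga map
\[
\Omega_m\otimes\Omega_P^+(U)\longrightarrow\Omega_m\otimes\Omega^+_P(\R\times U),
\]
where $\tau$ is the coordinate on $\R$. The $\X_F$-component of a simplex is constant in $y$, so it is simply pulled back to $\R\times U$ and stays complete. We obtain a natural map $Y_m(U)\to Y_m(\R\times U)$ that restricts to $se$ at $\tau=0$ and to the identity at $\tau=1$. The claim follows from (H).

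Realizing the bisimplicial set $Y_\bullet(\Aff^\bullet)$ in the two possible orders now gives $\exp(L)(P)\simeq|\mathbf{MC}(P,\Aff^\bullet)|$. Homotopy quotients commute with realization, so Theorem \ref{thm:MC} yields
\[
\exp(L)(P)\simeq|Q(P\times\Aff^\bullet)|\hq Q(P)\simeq\Pi Q\hq Q(P).
\]
This is natural in $P$, and by \eqref{eq:cover} it is $B\widetilde Q(P)$.
\end{proof}

\begin{example}
For $X$ a point and $\cA=K(\Z,n+1)$ we have $L=\R[n-1]$ and $Q=B^{n-1}U(1)$. The fiber sequence is $B^{n-1}\R\to B^{n-1}U(1)\to K(\Z,n)$.
\end{example}

\subsection{The integration of homotopy moment maps}

Let $G$ be a finite-dimensional Lie group acting on $X$ from the left and preserving $F$. The infinitesimal action sends $u\in\fg$ to the vector field $\frac{d}{dt}\big|_{0}\exp(-tu)\,x$. It is an element $\xi\in\MC(\CE^+(\fg)\otimes\X_F)$, where $\CE^+(\fg)$ is the augmentation ideal of the Chevalley--Eilenberg algebra.

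Let $\Mom(\fg)$ be the fiber of $\MC_\bullet(\CE^+(\fg)\otimes L)$ over $\xi$. Its vertices are the $L_\infty$-morphisms $\fg\to L$ lifting the action, which in the abelian case are the homotopy moment maps of \cite{CFRZ}. For a homomorphism of smooth $\infty$-groups $H\to D$, let $\Lift(H)$ be the space of homomorphisms $H\to Q$ over $D$.

\begin{theorem}\label{thm:II}
There is an equivalence $\Lift(\widetilde G)\simeq\Mom(\fg)$.
\end{theorem}

\begin{proof}
We work with presheaves on Cartesian spaces carrying a $G$-action. Write $\Map_G$ for their mapping spaces and $\underline{\Map}$ for their internal hom. An element of $\Lift(H)$ is a pointed lift of $BH\to BD$ to $\bK\hq D$. By \eqref{eq:cover},
\begin{equation}\label{eq:lift}
\Lift(\widetilde G)\simeq\hofib_\nabla(Z\to\bK(\ast)),\qquad Z=\Map_G(\Pi G,\bK),
\end{equation}
where the map is evaluation at the identity of $G$.

\emph{Step 1: a geometric model for $Z$.} For a $G$-manifold $Y$, let $\bK_Y$ be the stack of prequantizations of the pullback of $F$ to $Y\times X$, with the diagonal action of $G$. We claim that $\bK_Y\simeq\underline{\Map}(\Pi Y,\bK)$, equivariantly.

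Pulling back along maps $S\times\Aff^k\to Y$ defines pairings
\[
\bK_Y(S)\times Y(S\times\Aff^k)\to\bK_{\Aff^k}(S).
\]
They are equivariant for the trivial action on $\Aff^k$, and natural in $S$ and $k$. The maps $\bK\to\bK_{\Aff^k}$ are equivalences. So realization gives an equivariant pairing $\bK_Y\times\Pi Y\to\bK$, and we consider its adjoint.

To check that the adjoint is an equivalence we may forget the action. It then becomes a map $\bK_Y(S)\to\Map(\Pi Y,\bK(S))$, natural in the manifold $Y$. Both sides are homotopy invariant stacks in $Y$, and the map is an equivalence for $Y=\ast$. This proves the claim.

Take $Y=G$ and use $BG=|G^\bullet|$. Since $\bK_G$ is a stack,
\[
Z\simeq\Map_G(\ast,\bK_G)\simeq\holim_{p\in\Delta}\bK_G(G^p).
\]

\emph{Step 2: the limit.} In the coordinates $(g,y)=(g,g^{-1}x)$ on $G\times X$, the group acts on the first factor only. So the nerve $G^\bullet\times G\times X$ of the action is the \v{C}ech nerve of the projection $y\colon G\times X\to X$, which has a section. Hence $\holim_p\cA(G^p\times G\times X)\simeq\cA(X)$.

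Next, $\Omega^j_{G^\bullet}(G\times X)$ is the complex of smooth group cochains with values in $\Omega^j(G\times X)$. This module is coinduced, of the form $C^\infty(G;E)$, so it has no higher cohomology. Hence
\[
\holim_p\Omega_{G^p}(G\times X)\simeq\Omega(G\times X)^G=\CE(\fg)\otimes\Omega(X).
\]

The distinguished flat form is the pullback of $F$ along $(g,y)\mapsto gy$. It restricts to $F$ on each fiber $\{g\}\times X$. It is annihilated by $u+\xi(u)$ for every left-invariant vector field $u$. So it equals $F_\xi=e^{-\iota_\xi}F$, as in the proof of Theorem \ref{thm:MC}. Since $\cM$ preserves homotopy limits,
\[
Z\simeq\{F_\xi\}\times^h_M\cA(X),\qquad M=\cM(\CE(\fg)\otimes\Omega(X)).
\]
Here $\cA(X)\to M$ is the character map followed by the inclusion of $\Omega(X)$.

\emph{Step 3: the fiber.} The map $Z\to\bK(\ast)$ is restriction to $g=e$. So it is induced by the fibration $M\to M_0=\cM(\Omega(X))$, whose fiber over $F$ is $N=\MC_\bullet(\CE^+(\fg)\otimes\fh)$. Apply Lemma \ref{lem:cancel} with $\Xi=\{\xi\}$. We have $\nu(\nabla)\simeq0$, because $\cA(X)\to M$ factors through the section $M_0\to M$. Therefore $\Lift(\widetilde G)$ is the homotopy fiber over $0$ of $\{\kappa(\xi)\}\to N$. By Lemma \ref{lem:fiber} this is $\Mom(\fg)$.
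\end{proof}

Restriction along $\widetilde G\to G$ thus gives a differentiation map $\Lift(G)\to\Mom(\fg)$. The $\infty$-group $\Pi G$ acts on the space $Z$ of \eqref{eq:lift} by right multiplication, and each $\mu\in\Mom(\fg)$ determines a point $z_\mu\in Z$.

\begin{corollary}\label{cor:descent}
\begin{enumerate}
\item The fiber of $\Lift(G)\to\Mom(\fg)$ over $\mu$ is the space of homotopy fixed point structures on $z_\mu$ for the action of $\Pi G$.
\item If $G$ is compact and connected, $\Lift(G)$ is the space of extensions of the map $\Pi X\to\cA$ underlying $\nabla$ to the Borel construction $EG\times_GX$.
\item For $U(1)$-$n$-bundles, $\Lift(G)\to\Mom(\fg)$ is an equivalence for all actions of connected, simply connected groups if and only if $n\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $\Pi G\hq\Pi G\simeq\ast$ as presheaves with a $G$-action. So $\Map_G(\ast,\bK)$ is the space of homotopy fixed points of $Z$. Its fiber over $\nabla\in\bK(\ast)$ is $\Lift(G)$.

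(2) Averaging gives $\holim_p\Omega_{G^p}(X)\simeq\Omega(X)^G\simeq\Omega(X)$. Hence $\Map_G(\ast,\bK)$ is the homotopy pullback of $\Map(EG\times_GX,\cA)\to\cA(X)\leftarrow\bK(\ast)$. Take the fiber over $\nabla$.

(3) A simply connected Lie group is $2$-connected, and $\bK$ takes values in $n$-types. So for $n\leq2$ the map $\bK\to\underline{\Map}(\Pi G,\bK)$ is an equivalence, and $\Lift(G)\simeq\Lift(\widetilde G)$.

For $n\geq3$ let $G=SU(2)$ act trivially on $X=S^{n-3}$, with the trivial prequantization of $\omega=0$. By Lemma \ref{lem:fiber} and (L2), $\pi_0\Mom(\fg)=H^3(\fg)\otimes H^{n-3}(X;\R)$, which is uncountable. By (2), $\pi_0\Lift(G)=H^{n+1}(X\times BG,X;\Z)$, which is countable.
\end{proof}

For line bundles, (2) is closely related to the lifting theorems of \cite{HY,Mundet}, and (3) is classical \cite{Kostant}.

\appendix

\section{Path algebras and pullbacks of \texorpdfstring{$L_\infty$}{L-infinity}-algebras}

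We collect the three algebraic lemmas used above. They are known in various forms \cite{FM,CG,Rogers2}, and we include short proofs.

\begin{lemmaapp}\label{lem:path}
For an $L_\infty$-algebra $\fh$ there is an $L_\infty$-algebra $\Path(\fh)$ on $\fh\oplus\fh[-1]$ with differential $(x,\eta)\mapsto(l_1x,\,x-l_1\eta)$, whose projection to $\fh$ is strict. Its brackets are universal finite sums of composites of the brackets of $\fh$. If $\fh$ is a dg Lie algebra, the second component of its curvature is
\[
\frac{\ad_\eta}{1-e^{-\ad_\eta}}\,x-l_1\eta .
\]
\end{lemmaapp}

\begin{proof}
Consider the forms in $\R[t,dt]\otimes\fh$ that vanish at $t=0$. They contract onto the subcomplex of elements $tx+dt\,\eta$, by the projection and homotopy
\[
p(f+dt\,g)=tf(1)+dt\int_0^1g,\qquad h(f+dt\,g)=\int_0^tg-t\int_0^1g .
\]
Let $\Path(\fh)$ be the structure obtained by homotopy transfer. Its brackets are sums over rooted trees, with $h$ on the internal edges and $p$ at the root. Evaluation at $t=1$ is a strict morphism, is unchanged by $p$, and kills the image of $h$. So it kills every tree with an internal edge, and the projection to $\fh$ is strict.

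The transferred curvature of $z=tx+dt\,\eta$ is $p\cR(\tilde z)$, where $\tilde z=z-h\cR_{\geq2}(\tilde z)$ and $\cR_{\geq2}$ is the non-linear part of $\cR$. For a dg Lie algebra this says that $\tilde z=x(t)+dt\,\eta$, where $x(0)=0$, $x(1)=x$, and $\dot x+[\eta,x(t)]$ is a constant $b$. Solving the equation gives $x=\frac{1-e^{-\ad_\eta}}{\ad_\eta}b$. The $dt$-component of $p\cR(\tilde z)$ is $b-l_1\eta$.
\end{proof}

\begin{lemmaapp}\label{lem:pullback}
Let $\kappa\colon\fg\to\fh$ be an $L_\infty$-morphism. Let $\pi\colon\fp\to\fh$ be a strict surjection with kernel $\fk$, and choose a graded linear splitting $\fp=\fh\oplus\fk$. Then
\[
\cR(\xi,\eta)=\bigl(\cR_\fg(\xi),\ \mathrm{pr}_\fk\cR_\fp(\kappa(\xi)+\eta)\bigr)
\]
is the curvature of an $L_\infty$-structure on $\fg\oplus\fk$, denoted $\fg\times_\fh\fp$. For all nilpotent coefficients, its Maurer--Cartan set is the fiber product of those of $\fg$ and $\fp$ over that of $\fh$.
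\end{lemmaapp}

\begin{proof}
View $L_\infty$-structures as homological vector fields on formal graded manifolds. Inside $\fg[1]\times\fp[1]$, the locus $\kappa(\xi)=\pi(y)$ is the graph $y=\kappa(\xi)+\eta$ over $(\fg\oplus\fk)[1]$. Both $\kappa$ and $\pi$ intertwine the vector fields, so the product vector field is tangent to this graph. In the coordinates $(\xi,\eta)$ its restriction is given by the stated formula. A point of the graph is a Maurer--Cartan element for the restriction exactly when it is one for the product.
\end{proof}

\begin{lemmaapp}\label{lem:lift}
Let $\pi\colon\fp\to\fh$ be a strict surjection and let $\fn$ be an acyclic $L_\infty$-algebra. Then every $L_\infty$-morphism $g\colon\fn\to\fh$ lifts to $\fp$.
\end{lemmaapp}

\begin{proof}
Suppose that lifts $f_j$ of $g_j$ have been found for $j<k$, satisfying the morphism equations in arities below $k$. Choose any linear lift $f_k$ of $g_k$. The defect of the equation in arity $k$ is a cocycle in $\Hom(\Lambda^k\fn,\fp)$. It takes values in $\ker\pi$, because $\pi$ is strict and $g$ is a morphism. The complex $\Hom(\Lambda^k\fn,\ker\pi)$ is acyclic, since $\fn$ is. Subtracting a primitive of the defect from $f_k$ completes the induction.
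\end{proof}

\end{document}
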